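# Global contribution to the vortex velocity in an axisymmetric Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the precession velocity of a vortex in a two-dimensional Thomas-Fermi condensate with an arbitrary radial profile. We include the nonlogarithmic term through which the shape of the whole cloud acts on the vortex. This term is a convergent series that compares the inner and outer parts of the condensate, and it has no adjustable parameter. For the toroidal trap formed by a harmonic well and a Gaussian barrier, we determine its sign and find a sharp barrier strength above which it can reverse. We show that image vortices cannot reproduce the induced flow, and obtain a universal velocity for narrow rings. The formula accounts for the stationary radii reported for a toroidal trap and for correction factors previously fitted in power-law traps.

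**PACS.** 03.75.Lm, 03.75.Kk

## 1 Introduction

The precession of a quantized vortex in a Bose-Einstein condensate was observed soon after such vortices were first created, and it can now be followed in real time [1]. Persistent currents and vortices have also been produced in toroidal traps [2,3]. There the vortex moves on a density ridge between two soft edges.

The theory of this motion is well established to logarithmic accuracy. The velocity is proportional to the local density gradient times $\ln(R/\xi)$, where $R$ is the size of the cloud and $\xi$ the healing length [4–8]. The next term depends on the entire condensate, and on the ridge it is the only one left. It is contained in the Green function of the hydrodynamic flow [4,9,10]. That function has been obtained for uniform annuli [11] and for special profiles, including a linear ramp [9], a Gaussian and a ring without edges [10].

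For realistic traps, the global term has been estimated or fitted. Cataldo and Jezek [12] found numerically that the energy gradient gives the correct velocity in a toroidal trap, while the density gradient does not. In particular, the stationary vortex lies inside the density maximum. They explained the difference qualitatively by images in suitably placed hard walls. Mason and Berloff [13] studied the same type of trap and reported that an analytical angular velocity was out of their reach. Kevrekidis *et al.* [14] treated general radial traps with the phase of a uniform fluid, and needed correction factors close to 2 to match their numerical frequencies. Groszek *et al.* [15] discussed an exact local equation of motion, whose ambient phase gradient must be measured or modelled by a fitted image.

Here we obtain the global term for every axisymmetric disc or ring, and use it to prove general properties of the motion. The Green function formulation and the matching to the core are those of [4,9,10]. To our knowledge, the explicit law (20), the sign criterion, the obstruction to images and the narrow-ring law are new.

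Our statements about the hydrodynamic flow are exact for the Thomas-Fermi (TF) density. Their connection with the Gross-Pitaevskii (GP) equation rests on the usual asymptotic matching for small $\xi$, and we do not claim a rigorous error bound for that step. No simulations were performed. Our numerical values were evaluated by hand from the formulas given.

Section 2 introduces the trap, and Section 3 the ground state. In Section 4 we derive the precession velocity and test it in power-law traps. Section 5 deals with the induced velocity field and the toroidal trap, and Section 6 gives our conclusions.

## 2 Toroidal trapping potential

With $\hbar=m=1$, the two-dimensional GP energy at fixed chemical potential $\mu$ is

$$
E[\psi]=\int\Big[\tfrac12|\nabla\psi|^2+(V-\mu)|\psi|^2+\tfrac g2|\psi|^4\Big]d^2r .\tag{1}
$$

Our main example is the potential of [2,3,12,13],

$$
V(r)=\tfrac12\omega^2r^2+V_0e^{-2r^2/w^2},\qquad \alpha=\frac{4V_0}{\omega^2w^2}>1 .\tag{2}
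$$

Its minimum $V_m$ lies at $r_m=w\sqrt{\ell/2}$, where $\ell=\ln\alpha$.

We shall need to know which side of this well is steeper as a function of $\ln r$. For $t>0$ and $z=\ell\sinh 2t$, substitution gives

$$
V(r_me^{t})-V(r_me^{-t})=\frac{\omega^2w^2}{2}\Big[z-e^{\ell-\sqrt{\ell^2+z^2}}\sinh z\Big].\tag{3}
$$

This has the sign of

$$
h(z)=\sqrt{\ell^2+z^2}-\ell-\ln\frac{\sinh z}{z}.
$$

*If $\alpha\le e^3$, the difference (3) is positive for all $t>0$.* Since $h$ decreases with $\ell$, it suffices to take $\ell=3$. Then $h(0)=0$ and $dh/dz=M-\mathcal L$, where

$$
M=\frac zW,\qquad W=\sqrt{9+z^2},\qquad \mathcal L=\coth z-\frac1z .
$$

We use a comparison argument familiar from bounds on ratios of Bessel functions [16]. Differentiation gives

$$
\frac{d\mathcal L}{dz}=1-\mathcal L^2-\frac{2\mathcal L}{z},\qquad
\frac{dM}{dz}=1-M^2-\frac{2M}{z}+\frac{(2W-3)(W-3)}{W^3}.
$$

For small $z$, $M-\mathcal L\simeq z^3/270>0$. At a first positive zero of $M-\mathcal L$, its derivative would equal the last term above. That term is positive, which is impossible. Hence $h>0$.

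If $\alpha>e^3$, then $h\simeq(3-\ell)z^2/6\ell$ is negative for small $z$. The difference (3) is then negative up to a first zero $t_c$, and we define $\mu_c=V(r_me^{t_c})$.

## 3 Ground state

We set $s=\ln r$, and *a prime will always denote $d/ds$*. The TF density, its logarithmic slope and the healing length are

$$
\rho=\frac{\mu-V}{g},\qquad \beta=\frac{\rho'}{\rho},\qquad \xi=\frac1{\sqrt{2g\rho}} ,\tag{4}
$$

with $\rho=0$ where $V>\mu$.

The general theory applies to any smooth bounded density that is positive on a single interval $s_-<s<s_+$ and vanishes linearly at a finite endpoint. If the center is filled, $s_-=-\infty$.

For the trap (2), the density has its only maximum at $s_m=\ln r_m$. Section 2 shows that, for all $t>0$,

$$
\begin{aligned}
\rho(s_m+t)&\le\rho(s_m-t)&&\text{if }\alpha\le e^3,\ \mu>V_m,\\
\rho(s_m+t)&\ge\rho(s_m-t)&&\text{if }\alpha>e^3,\ V_m<\mu\le\mu_c .
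\end{aligned}\tag{5}
$$

Both inequalities are strict for small $t$.

## 4 Vortex dynamics

Consider a vortex of unit positive circulation at $r=r_0$, $\theta=0$, many healing lengths from the edges. Let $n$ be the number of circulation quanta in the central hole, with $n=0$ if the center is filled.

### 4.1 Angular harmonics

Outside the core, the phase $S$ satisfies $\nabla\cdot(\rho\nabla S)=0$, that is,

$$
(\rho S')'+\rho\,\partial_\theta^2S=0 .\tag{6}
$$

Its harmonics $u(s)\sin k\theta$, with $k\ge1$, obey

$$
(\rho u')'=k^2\rho u .\tag{7}
$$

Let $u_k^\pm$ be the solution that stays bounded as $s\to s_\pm$. It is unique up to a factor and carries no flux through that end, $\rho u'\to0$. By (7) it can be chosen positive, and it grows away from that end. The quantities

$$
\lambda_k^\pm(s)=\mp\frac{(u_k^\pm)'}{k\,u_k^\pm}\tag{8}
$$

are therefore positive. They measure the response of the outer and inner parts of the cloud, and both equal 1 in an unbounded uniform fluid. The central object of this work is their asymmetry,

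$$
\eta_k=\frac{\lambda_k^--\lambda_k^+}{\lambda_k^-+\lambda_k^+}.\tag{9}
$$

Equation (7) has two useful reformulations. The first is the Riccati equation

$$
\mp(\lambda_k^\pm)'=k\big[1-(\lambda_k^\pm)^2\big]\pm\beta\lambda_k^\pm .\tag{10}
$$

The second is a minimum principle over bounded functions with $f(0)=1$:

$$
k\rho(s)\lambda_k^\pm(s)=\min_f\int_0^\infty\rho(s\pm t)\Big[\Big(\frac{df}{dt}\Big)^2+k^2f^2\Big]dt .\tag{11}
$$

To verify it, write $f=u_k^\pm(s\pm t)/u_k^\pm(s)+\delta f$ and integrate by parts. The first term gives the left-hand side, the cross term vanishes, and the remainder is nonnegative.

We also need the behavior at large $k$. Define the reflection coefficients $\sigma_k^\pm=(1-\lambda_k^\pm)/(1+\lambda_k^\pm)$, which satisfy $|\sigma_k^\pm|<1$. Equation (10) becomes

$$
(\sigma_k^-)'=-2k\sigma_k^-+\tfrac12\beta\big[1-(\sigma_k^-)^2\big].
$$

Integrating over a fixed interval of length $\Delta$ inside the cloud gives

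$$
\sigma_k^-(s)=\frac12\int_0^\Delta e^{-2kt}\Big\{\beta\big[1-(\sigma_k^-)^2\big]\Big\}_{s-t}\,dt+O(e^{-2k\Delta}).\tag{12}
$$

This shows first that $\sigma_k^-=O(1/k)$, and then that $\sigma_k^-=\beta/4k+O(k^{-2})$. One more substitution, together with the reflection $s\to-s$ for $\sigma_k^+$, yields

$$
\sigma_k^\mp=\pm\frac{\beta}{4k}-\frac{\beta'}{8k^2}\pm\frac{4\beta''-\beta^3}{64k^3}+O(k^{-4}).\tag{13}
$$

Since $\eta_k=(\sigma_k^+-\sigma_k^-)/(1-\sigma_k^+\sigma_k^-)$, we obtain

$$
\eta_k=-\frac{\beta}{2k}+\frac{\beta^3-2\beta''}{16k^3}+O(k^{-4}).\tag{14}
$$

These estimates are uniform on compact subintervals of $(s_-,s_+)$.

From now on $\rho$, $\beta$, $\xi$, $\lambda_k^\pm$ and $\eta_k$ are evaluated at $s_0=\ln r_0$ unless stated otherwise. For $0<\theta<2\pi$, the phase of the vortex state is

$$
S=\begin{cases}
n\theta-\displaystyle\sum_{k\ge1}\frac{1-\eta_k}{k}\,\frac{u_k^-(s)}{u_k^-(s_0)}\sin k\theta,& s<s_0,\\[3mm]
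(n+1)\theta-\pi+\displaystyle\sum_{k\ge1}\frac{1+\eta_k}{k}\,\frac{u_k^+(s)}{u_k^+(s_0)}\sin k\theta,& s>s_0 .
\end{cases}\tag{15}
$$

Each branch solves (6) with the required circulation and edge condition. The branches agree at $s=s_0$ because $2\sum k^{-1}\sin k\theta=\pi-\theta$. Their radial derivatives agree because $(1-\eta_k)\lambda_k^-=(1+\eta_k)\lambda_k^+$.

### 4.2 Energy gradient

Introduce the stream function $\chi$ through $\chi'=-\rho\,\partial_\theta S$ and $\partial_\theta\chi=\rho S'$, with $\chi=0$ on the outer edge. Let

$$
I_-=\int_{s_-}^{s_0}\rho\,ds,\qquad I_+=\int_{s_0}^{s_+}\rho\,ds .
$$

Terms containing $I_-$ are absent when $n=0$. By (15), $\chi$ equals $\chi_{\rm in}=nI_-+(n+1)I_+$ on the inner edge, while on the vortex orbit

$$
\chi(s_0,\theta)=(n+1)I_++\sum_ke_k\cos k\theta,\qquad
e_k=\frac{2\rho}{k}\,\frac{\lambda_k^+\lambda_k^-}{\lambda_k^++\lambda_k^-}.\tag{16}
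$$

Equation (13) gives

$$
e_k=\frac\rho k\,\frac{(1-\sigma_k^+)(1-\sigma_k^-)}{1-\sigma_k^+\sigma_k^-}=\frac\rho k+O(k^{-3}).
$$

The function $\chi$ solves $-\nabla\cdot(\rho^{-1}\nabla\chi)=2\pi\delta(\mathbf r-\mathbf r_0)$. At a small distance $d$ from the vortex it therefore has the standard form $-\rho\ln d+\text{const}+o(1)$, with a constant independent of direction [4,17]. We can read this constant from (16), using $\sum k^{-1}\cos k\theta=-\ln|2\sin(\theta/2)|$:

$$
\chi(d)=(n+1)I_++\sum_k\Big(e_k-\frac\rho k\Big)+\rho\ln\frac{r_0}{d}+o(1).\tag{17}
$$

By Green's identity, the kinetic energy outside the circle of radius $d$ is $\pi[\chi(d)+n\chi_{\rm in}]+o(1)$.

We now match to the core, choosing $d$ much larger than $\xi$ and much smaller than the scale on which $\rho$ varies. The interior of the circle then holds the energy of a vortex in a uniform gas, $\pi\rho\ln(cd/\xi)$, with $c=1.464$ [18]. The radius $d$ cancels, and the energy above the ground state is

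$$
E=\pi\Big[n^2I_-+(n+1)^2I_++\sum_k\Big(e_k-\frac\rho k\Big)+\rho\ln\frac{cr_0}{\xi}\Big].\tag{18}
$$

A rigidly precessing state is a stationary point of $E-\Omega L$, where $L$ is the angular momentum. Along a family of such states, $\Omega=dE/dL$. Only the terms of (15) linear in $\theta$ contribute to $L$, so $dL/ds_0=-2\pi\rho r_0^2$. This is the energy gradient rule tested in [12].

The derivative of (18) can be taken exactly. Write $e_k=2/(kX_k)$, with

$$
X_k=\frac1{\rho\lambda_k^+}+\frac1{\rho\lambda_k^-}.
$$

By (10), $(1/\rho\lambda_k^\pm)'=\pm k[(\lambda_k^\pm)^{-2}-1]/\rho$. Hence $X_k'=kX_k(1/\lambda_k^+-1/\lambda_k^-)$, and

$$
e_k'=-2\rho\,\eta_k .\tag{19}
$$

By (14), the differentiated series converges uniformly. Using also $I_\pm'=\mp\rho$ and $\xi'/\xi=-\beta/2$, we find

$$
\frac{E'}{\pi\rho}=-(2n+1)-2\sum_k\Big(\eta_k+\frac\beta{2k}\Big)+\beta\ln\frac{cr_0}\xi+1+\frac\beta2 .
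$$

The precession velocity $v_p=\Omega r_0$, with units restored, is therefore

$$
\boxed{\;v_p=\frac{\hbar}{mr_0}\Big[\,n+G(r_0)-\frac\beta2\ln\frac{Cr_0}{\xi}\Big]\;}\tag{20}
$$

where

$$
G=\sum_{k=1}^\infty\Big(\eta_k+\frac{\beta}{2k}\Big),\qquad C=c\sqrt e=2.414 .\tag{21}
$$

This is our main result. The logarithmic term is the familiar density gradient velocity. The global term $G$ depends only on the shape of the ground state, and its summands fall off at least as $k^{-3}$.

The two terms can be combined. Let $K$ be the integer part of $e^{-\gamma}Cr_0/\xi\simeq1.355\,r_0/\xi$, where $\gamma$ is Euler's constant. Then $\sum_{k\le K}k^{-1}=\ln(Cr_0/\xi)+O(1/K)$, and (20) becomes

$$
r_0v_p=n+\sum_{k=1}^{K}\eta_k+O(\xi/r_0).\tag{22}
$$

As a first check, take a uniform disc of radius $R$. Then $\lambda_k^-=1$ and $\lambda_k^+=\tanh[k\ln(R/r_0)]$, so $\eta_k=(r_0/R)^{2k}$. The sum gives the classical image velocity $r_0/(R^2-r_0^2)$.

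### 4.3 Power-law traps

For $V\propto r^p$, the density is proportional to $1-\zeta$, with $\zeta=(r/R)^p$. Equation (7) is then hypergeometric:

$$
\begin{gathered}
u_k^-=r^kF(a_+,a_-;a_++a_-;\zeta),\qquad u_k^+=r^kF(a_+,a_-;1;1-\zeta),\\
a_\pm=\frac12+\frac kp\pm\sqrt{\frac14+\frac{k^2}{p^2}} .
\end{gathered}\tag{23}
$$

This makes (20) explicit at every radius. We compare its limit near the center with published numerical results.

For $p>2$, the connection formula [19, Eq. 15.3.6] gives $u_1^+\propto r^{-1}[1+B_pr^2/R^2+O(\zeta)]$, while $u_1^-\propto r[1+O(\zeta)]$. Thus $\eta_1\simeq B_pr_0^2/R^2$, and the other terms of (20) are of higher order in $r_0$. With $a_\pm$ taken at $k=1$,

$$
\Omega=\frac{B_p}{R^2},\qquad
B_p=\frac{\Gamma(-2/p)\,\Gamma(a_+)\,\Gamma(a_-)}{\Gamma(2/p)\,\Gamma(1-a_+)\,\Gamma(1-a_-)} .\tag{24}
$$

In particular, $B_4=1.762$ and $B_6=1.420$.

Reference [14] obtained $p/[2(p-2)]$ in place of $B_p$, and multiplied it by a fitted factor to match the GP frequency. Table 1 shows that the fitted factors move toward the ratio predicted by (24) as $\mu$ grows.

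**Table 1.** Correction factors for the central precession frequency.

| $p$ | Fitted in [14], $\mu=40$ | Fitted in [14], $\mu=80$ | From (24) |
|---|---|---|---|
| 4 | 1.7944 | 1.7804 | 1.762 |
| 6 | 1.9302 | 1.9114 | 1.894 |

For $p=2$ we have $\beta\simeq-2\zeta$. Equation (10) gives $\lambda_k^-\simeq1+\zeta/(k+1)$, and $\lambda_k^+\simeq1-\zeta/(k-1)$ for $k\ge2$. For $k=1$, the logarithmic connection formula [19, Eq. 15.3.12] gives

$$
\lambda_1^+\simeq1+\zeta(\ln\zeta-2b),\qquad b=\sum_{j\ge1}\frac1{j(2j^2-1)}=1.1114 .
$$

Since $\sum_{k\ge2}[k(k^2-1)]^{-1}=1/4$, we get $G\simeq\zeta\,(b-\tfrac12-\tfrac12\ln\zeta)$. With $R^2=2\mu/\omega^2$ and $R/\xi=2\mu/\omega$, it follows that

$$
\Omega=\frac{\omega^2}{2\mu}\ln\frac{A\mu}{\omega},\qquad A=2ce^{b}=8.90 .\tag{25}
$$

The numerically determined value is $A\simeq8.88$ [14,20]. The nearly central vortex in a harmonic trap has long been studied [5,6], and we regard (25) mainly as a test of the core constant in (20).

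## 5 Velocity field

Following [12], we define the background velocity as $\nabla S$ minus the field of the same vortex in an unbounded uniform fluid.

### 5.1 Local effects

On the orbit $r=r_0$, the azimuthal component of the uniform-fluid field equals $1/2r_0$. Subtracting it from the derivative of (15), we obtain the azimuthal background velocity along the whole orbit:

$$
v_B(\theta)=\frac1{r_0}\Big[n+\sum_{k\ge1}\eta_k\cos k\theta\Big].\tag{26}
$$

At a small distance $d=r_0|\theta|$ from the vortex, (14) reduces this to

$$
r_0v_B=n+G+\frac\beta2\ln\frac d{r_0}+o(1).\tag{27}
$$

The logarithm is that of Sheehy and Radzihovsky [7]. Their expression, as used in [12], replaces $n+G$ by the local quantity $\tfrac12\beta\ln(|\beta|/2)$. This vanishes on the ridge, which explains its failure there.

Comparing (27) with (20), we see that *the vortex moves with the background velocity extrapolated to $d=\xi/C$*. The energy and velocity field approaches thus agree once the global term is kept. Equation (19) shows that they agree harmonic by harmonic.

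### 5.2 Global effects

**Sign of the velocity.** Suppose that $\rho(s_0+t)\le\rho(s_0-t)$ for all $t>0$, with strict inequality on some interval. Insert the minimizer of the inner problem (11) as a trial function in the outer one. That function is positive, so the integral strictly decreases and $\lambda_k^+<\lambda_k^-$. Therefore

$$
\eta_k>0\quad\text{for every }k .
$$

The opposite ordering of the densities gives $\eta_k<0$ for every $k$.

For the trap (2) with $\alpha\le e^3$, the hypothesis holds at $s_0=s_m$ by (5). It also holds for every $s_0>s_m$. This is immediate if $s_0-t\ge s_m$, since $\rho$ decreases beyond $s_m$. Otherwise,

$$
\rho(s_0-t)\ge\rho(2s_m-s_0+t)\ge\rho(s_0+t).
$$

The mirror argument applies to the second case of (5). Taking $n=0$ in (22), we reach two conclusions in the TF limit.

1. *If $\alpha\le e^3$, then for every $\mu>V_m$ a vortex at $r_0\ge r_m$ precesses in the sense of its circulation. Any stationary vortex in the bulk lies inside the density maximum.*
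2. *If $\alpha>e^3$ and $V_m<\mu\le\mu_c$, a vortex at $r_0\le r_m$ precesses in the opposite sense. Any stationary vortex in the bulk lies outside the density maximum.*

The threshold $\alpha=e^3$ is therefore sharp. The trap of [12] has $\alpha=50/9$, so the inward shift observed there holds whether or not the center is filled.

The reversal remains to be tested. Reference [13] reports a stationary vortex inside $r_m$ for $\alpha=80$. However, the inner flank of that condensate is only about two healing lengths wide, which is outside the range of (20).

**Image vortices.** On the ridge, $\beta=0$ and $\beta''=-V'''/(\mu-V_m)$. For the trap (2), $V''=\omega^2w^2\ell^2$ and $V'''=2(3-\ell)V''$ at $r_m$. Equation (14) then gives

$$
\eta_k=\frac{\omega^2w^2\ell^2(3-\ell)}{4(\mu-V_m)\,k^3}+O(k^{-4}).\tag{28}
$$

Any convergent array of images located away from the orbit produces a field analytic in $\theta$, whose Fourier coefficients decay exponentially. By (26) and (28), *for $\alpha\ne e^3$ no such array reproduces the background field*, even on the ridge, where the density gradient vanishes. Images can be tuned to give the sum $\sum\eta_k$, but they cannot give all its terms.

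**Narrow rings.** Consider any smooth well with a nondegenerate minimum at $r_m>0$. Its half-width in $s$ is $T=[2(\mu-V_m)/V'']^{1/2}$, and we take $\xi/r_m\ll T\ll1$. In the variable $x=(s-s_m)/T$,

$$
\rho\propto1-x^2-\epsilon x^3+O(T^2),\qquad \epsilon=\frac{TV'''}{3V''}.
$$

Because (11) is stationary, its first-order change follows from the unperturbed minimizer. This gives $\eta_k\simeq\epsilon\,\varphi(kT)$, with

$$
\varphi(q)=\frac{\int_0^1x^3\,(u_x^2+q^2u^2)\,dx}{\int_0^1(1-x^2)(u_x^2+q^2u^2)\,dx}.\tag{29}
$$

Here $u$ solves $[(1-x^2)u_x]_x=q^2(1-x^2)u$ and is bounded at $x=1$. Equation (14), applied in the variable $x$, gives $\varphi\simeq3/(4q^3)$ at large $q$. The sum over $k$ thus becomes a convergent integral, and $T$ cancels. In terms of ordinary radial derivatives at $r_m$,

$$
v_p(r_m)=\frac{\hbar}{mr_m}\Big[n+\kappa\Big(3+\frac{r_mV_{rrr}}{V_{rr}}\Big)\Big],\qquad
\kappa=\frac13\int_0^\infty\varphi\,dq .\tag{30}
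$$

The power series of $u$ about $x=1$ gives $\varphi=0.375,\ 0.266,\ 0.118,\ 0.044$ at $q=0,1,2,3$. The trapezoidal rule with the asymptotic tail then yields $\kappa\simeq0.22$.

In this limit the velocity on the ridge is independent of the particle number and the interaction strength. It equals $(n+0.65)\hbar/mr_m$ for a radially harmonic ring. For the trap (2), it equals $[n+2\kappa(3-\ln\alpha)]\hbar/mr_m$, which changes sign at the threshold found above when $n=0$.

### 5.3 Stationary radius

We finally evaluate (20) for the parameters of [12]. In oscillator units these are $V_0=50$, $w=6$ and $n=0$, so that $r_m=5.56$. The ring has $\mu=44.5$, and the simply connected cloud has $\mu=67.5$.

Across a layer of constant density $\rho_j$ and thickness $\Delta$ in $s$, equation (7) changes $Y=\rho\lambda_k^\pm$ according to

$$
Y\ \to\ \rho_j\,\frac{Y+\rho_j\tanh k\Delta}{\rho_j+Y\tanh k\Delta}.\tag{31}
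$$

The iteration starts from $Y=0$ at an edge, or from $Y=\rho$ at a filled center. Table 2 uses $\Delta=0.1$ and the mean density of each layer, with (28) for $k\ge6$. These values are approximations, and we estimate the resulting uncertainty of $G$ at about $0.01$.

**Table 2.** Harmonics at the density maximum.

| $k$ | $\lambda_k^-$ ($\mu=44.5$) | $\lambda_k^+$ | $\eta_k$ | $\lambda_k^-$ ($\mu=67.5$) | $\lambda_k^+$ | $\eta_k$ |
|---|---|---|---|---|---|---|
| 1 | 0.533 | 0.344 | 0.216 | 0.814 | 0.465 | 0.273 |
| 2 | 0.792 | 0.607 | 0.132 | 0.917 | 0.751 | 0.100 |
| 3 | 0.891 | 0.772 | 0.072 | 0.954 | 0.882 | 0.039 |
| 4 | 0.933 | 0.864 | 0.038 | 0.971 | 0.938 | 0.017 |
| 5 | 0.954 | 0.915 | 0.021 | 0.979 | 0.963 | 0.008 |
| $\ge6$ | | | 0.028 | | | 0.013 |
| $G$ | | | **0.51** | | | **0.45** |

The velocities on the ridge are $v_p=0.091$ and $0.081$, where the density gradient formula gives zero. The image models of [12], which that work found close to its simulations, give $0.105$ and $0.080$. Those models require a choice of wall positions. For the second cloud the wall was placed at radius 10, whereas a wall at the TF radius 11.6 would give only $0.053$.

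A stationary vortex satisfies

$$
\frac\beta2\ln\frac{Cr_0}{\xi}=G(r_0).\tag{32}
$$

The right-hand side varies slowly. Equation (10) gives $\eta_k'=2k(1-\lambda_k^+\lambda_k^-)/(\lambda_k^++\lambda_k^-)$. With Table 2 and the tail (14), this yields $|G'|\lesssim0.2$ at $r_m$, so $G$ changes by an amount of order $0.01$ over the relevant range.

The left-hand side of (32) is elementary:

- For $\mu=44.5$, it equals $0.61,\ 0.52,\ 0.42$ at $r_0=5.25,\ 5.30,\ 5.35$.
- For $\mu=67.5$, it equals $0.49,\ 0.45,\ 0.40$ at $r_0=5.05,\ 5.10,\ 5.15$.

The stationary radii are therefore $5.3$ and $5.1$. These are the positions of the energy maxima obtained from the GP equation in [12].

## 6 Concluding remarks

Equation (20) gives the vortex velocity in an axisymmetric TF condensate, including the order at which the global shape of the cloud enters. It requires only the ground state density and the known core constant. It treats discs and rings alike, and it reconciles the energy and velocity field approaches.

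Without fitting, it reproduces both stationary radii of [12] and the harmonic-trap constant of [20], and it accounts for the correction factors of [14]. It also shows that the shift of the stationary vortex is governed by the asymmetry of the density as a function of $\ln r$, and that image vortices can only approximate the induced flow.

Two predictions are open to simulation or experiment: the reversal of the shift for $\alpha>e^3$ at sufficiently low chemical potential, and the universal narrow-ring velocity (30). Vortices within a few healing lengths of an edge, and three-dimensional bending of the vortex line, lie outside the present treatment.
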